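\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\usepackage[left=3.2cm,right=3.2cm,bottom=3.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\e{\epsilon}
\def\R{{\mathbb R}}
\def\E{{\mathcal E}}
\def\A{{\mathcal A}}
\def\O{{\mathcal O}}
\def\T{{\mathbf T}}

\begin{document}

\title[A short proof for Vlasov--Poisson with a trapping potential]{A short proof of sharp decay for the Vlasov--Poisson system with a trapping potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of A.~Velozo Ruiz and R.~Velozo Ruiz on small data solutions of the Vlasov--Poisson system with the potential $-|x|^2/2$ in dimension $n\geq2$: global existence, boundedness of the vector field energy, sharp decay of the spatial density, and the description of the trapped set. The solution comes from one contraction on the whole time axis. For $n\geq3$, the only nonlinear estimate is a product inequality that follows from the fundamental theorem of calculus. For $n=2$, we estimate the spatial part of the characteristics. Modified vector fields are then not needed for existence or decay, and the bound on their energy is a by-product. The proof uses $n+1$ derivatives of the data, in place of $2n$ for $n\geq3$ and $7$ for $n=2$.
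\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the \emph{Vlasov--Poisson system with the trapping potential} $-|x|^2/2$,
\begin{equation}\label{VP}
\begin{cases}
\T_\phi f:=\partial_tf+v\cdot\nabla_xf+x\cdot\nabla_vf-\mu\nabla_x\phi\cdot\nabla_vf=0,\\
\Delta_x\phi=\rho(f):=\int_{\R^n}f\,dv,\\
f(0,x,v)=f_0(x,v).
\end{cases}
\end{equation}
Here $t\geq0$, $x,v\in\R^n$, $n\geq2$ and $\mu=\pm1$. The force field is $\nabla_x\phi=K*\rho(f)$, where $K(x)=x/(|\mathbb S^{n-1}||x|^n)$. The characteristics of the linearized system are hyperbolic: those in $\{x+v=0\}$ converge to the origin, and all others escape exponentially fast.

Without external potential, the small data theory begins with Bardos and Degond \cite{BD85}. Optimal time decay for derivatives of the density is due to Hwang, Rendall and Vel\'azquez \cite{HRV11}. Smulevici \cite{Sm16} obtained decay in both space and time by a vector field method in $L^1$, which Duan \cite{Du22} later simplified. A.~Velozo Ruiz and R.~Velozo Ruiz \cite{VV23} carried this method over to \eqref{VP}. Our purpose is to prove the three main theorems of \cite{VV23} in a simpler way.

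\subsection{The main results}

Let $\lambda$ be the family of vector fields
\begin{gather*}
U_i=e^t(\partial_{x^i}+\partial_{v^i}),\qquad S_i=e^{-t}(\partial_{x^i}-\partial_{v^i}),\qquad L=x\cdot\nabla_x+v\cdot\nabla_v,\\
R_{ij}=x^i\partial_{x^j}-x^j\partial_{x^i}+v^i\partial_{v^j}-v^j\partial_{v^i}.
\end{gather*}
We write $Z^\alpha$ for a composition of $|\alpha|$ members of $\lambda$, in any order, and set
$$\E_N[f]:=\sum_{|\alpha|\leq N}\|Z^\alpha f\|_{L^1_{x,v}}.$$
A \emph{solution} is a function $f\in C([0,\infty);L^1_{x,v})$, with $\E_N[f(t)]$ locally bounded, that is constant along the characteristics
$$\dot X=V,\qquad \dot V=X-\mu\nabla_x\phi(t,X),\qquad (X,V)(0)=(x,v).$$
For $N\geq n+1$ the force field is $C^1$ in $x$, so a solution is classical if $f_0\in C^1$. All constants depend only on $n$ and $N$.

\begin{theorem}\label{thm1}
Let $n\geq3$ and $N\geq n+1$. There is $\e_0>0$ such that, if $\E_N[f_0]\leq\e<\e_0$, then \eqref{VP} has a unique global solution. For all $t\geq0$ and $x\in\R^n$:
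\begin{enumerate}[label=(\roman*)]
\item $\E_N[f(t)]\leq2\e$.
\item For $|\alpha|\leq N-n$,
\begin{equation}\label{decay}
|\rho(Z^\alpha f)(t,x)|\leq\frac{C\e}{(e^t+|x|)^n},\qquad |\partial_x^\alpha\rho(f)(t,x)|\leq\frac{C\e}{(e^t+|x|)^{n+|\alpha|}}.
\end{equation}
\end{enumerate}
\end{theorem}

In dimension two, the energy bound of \cite{VV23} is stated for modified vector fields. To $Z=S_i$ associate $Y=S_i$. To any other $Z\in\lambda$ associate
\begin{equation}\label{defY}
Y=Z-\sum_{k=1}^2\varphi_kS_k,\qquad \T_\phi\varphi_k=-\frac\mu2e^t\partial_{x^k}(Z\phi+c_Z\phi),\qquad \varphi_k|_{t=0}=0,
\end{equation}
where $c_L=-2$ and $c_Z=0$ otherwise. Set $\E^m_N[f]:=\sum_{|\alpha|\leq N}\|Y^\alpha f\|_{L^1_{x,v}}$.

\begin{theorem}\label{thm2}
Let $n=2$ and $N\geq3$. There is $\e_0>0$ such that, if $\E_N[f_0]\leq\e<\e_0$, then \eqref{VP} has a unique global solution. For all $t\geq0$ and $x\in\R^2$:
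\begin{enumerate}[label=(\roman*)]
\item $\E^m_N[f(t)]\leq2\e$.
\item The estimates \eqref{decay} hold for $|\alpha|\leq N-2$.
\end{enumerate}
\end{theorem}

The \emph{trapped set} $\Gamma_+$ consists of the points $(x,v)$ for which $|(X,V)(t)|$ does not tend to infinity. The \emph{stable manifold} $W^s(0,0)$ consists of those for which $(X,V)(t)\to(0,0)$.

\begin{theorem}\label{thm3}
For the solutions of Theorems \ref{thm1} and \ref{thm2},
$$\Gamma_+=W^s(0,0)=\Big\{(x,v):x+v=\mu\int_0^\infty e^{-t}\nabla_x\phi(t,X(t,x,v))\,dt\Big\},$$
and the integral is bounded by $C\e$. This set is an $n$-dimensional manifold of class $C^{N-n}$.
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item These statements contain \cite[Theorems 1.1--1.3]{VV23}. There, $N\geq2n$ is assumed for $n\geq3$, $N\geq7$ is assumed for $n=2$, and the manifold is of class $C^{N-n-1}$.
\item For $n\geq3$, the proof consists of Section \ref{sec2} and the short Section \ref{sec3}. It needs no local theory, no bootstrap argument and no higher order commutation formula. Lemma \ref{lemK} treats all distributions of derivatives between the force field and $f$ at once. Spatial decay is not used to close the estimates.
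\item For $n=2$, the proof in \cite{VV23} propagates four bootstrap assumptions. It relies on a calculus of multilinear forms in the $\varphi_k$, a Sobolev inequality for modified vector fields, and coupled estimates for the products $Y^\alpha\varphi\,Y^\beta f$. We replace these by one observation: $e^{-t}X(t)$ stays close to its linear counterpart even if the rescaled force field grows like $e^{t/2}$. Both the density and the evolution of the vector fields have explicit formulae in terms of this map.
\end{enumerate}
\end{remark}

\subsubsection{Previous approaches to the problem}

Bigorgne, Velozo Ruiz and Velozo Ruiz \cite{BVV25} proved global existence and modified scattering for $n=2$, with an existence proof that avoids modified vector fields. Their data are small in a weighted $L^\infty$ norm of high order. Huang and Kwon \cite{HK26} introduced a hyperbolic lens transform and obtained global existence, scattering and wave operators. They assume one derivative and velocity-weighted $L^2$ and $L^\infty$ bounds on $\sqrt{f_0}$. Huang \cite{Hu26} treated $n=1$. The energy $\E_N$ controls no moment of $f_0$, so these results do not contain the theorems above. We do not study scattering here.

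Several ideas below come from earlier work. The variables \eqref{qp} are a variant of the lens transform of \cite{HK26}, and are close to the hyperbolic coordinates of \cite{BVV25}. Lemma \ref{lemKS} is the Klainerman--Sobolev inequality for velocity averages of \cite{Sm16,VV23}. Estimating the product of the force field and $f$ in $L^1$ through the kernel $K$ is the strategy of \cite{Du22}, and our proof of Lemma \ref{lemK} uses Gagliardo's slicing argument \cite{Ga58}. Computing the density by a change of variables along the characteristics goes back to \cite{BD85}; see \cite{HRV11,HNR19} for derivatives of the density. Modified vector fields were introduced in \cite{Sm16}, and Bigorgne \cite{Bi26} replaces them by dynamical coordinates in weighted $L^p$ spaces with $p>3/2$. No result of these papers is used without proof.

\subsection{Outline of the paper}
\begin{itemize}
\item \textbf{Section \ref{sec2}.} We rescale the system, prove two inequalities, and reduce existence and decay to estimates for a linear equation.
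\item \textbf{Section \ref{sec3}.} We prove Theorem \ref{thm1}.
\item \textbf{Section \ref{sec4}.} We prove Theorem \ref{thm2}.
\item \textbf{Section \ref{sec5}.} We prove Theorem \ref{thm3}.
\end{itemize}

\section{Preliminaries}\label{sec2}

Throughout, $n\geq2$, $N\geq n+1$ and $\E_N[f_0]\leq\e$. We write $a\lesssim b$ for $a\leq Cb$, and $\langle q\rangle=(1+|q|^2)^{1/2}$. A subscript $t$ or $s$ denotes evaluation at that time.

\subsection{Rescaled variables and norms}

We use the volume preserving change of variables
\begin{equation}\label{qp}
q=e^{-t}x,\qquad p=e^t(v-x),\qquad g(t,q,p)=f(t,x,v).
\end{equation}
For a function of $(q,p)$, let $\rho(h)=\int h\,dp$. With $\sigma=\rho(g)$ and $E=K*\sigma$, we have
\begin{equation}\label{scale}
\rho(f)(t,x)=e^{-nt}\sigma(t,q),\qquad \nabla_x\phi(t,x)=e^{-(n-1)t}E(t,q),
\end{equation}
and $\T_\phi$ becomes
\begin{equation}\label{T}
\T=\partial_t+e^{-2t}p\cdot\nabla_q-\mu e^{-(n-2)t}E\cdot\nabla_p.
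\end{equation}
The fields $L$ and $R_{ij}$ keep their form, while
\begin{equation}\label{US}
U_i=\partial_{q^i},\qquad S_i=e^{-2t}\partial_{q^i}-2\partial_{p^i},\qquad\text{so that}\qquad 2\partial_{p^i}=e^{-2t}U_i-S_i.
\end{equation}
Let $\Omega$ denote any of the fields $\partial_{q^i},\partial_{p^i},L,R_{ij}$, and set
$$\|h\|_k:=\sum_{|\alpha|\leq k}\|\Omega^\alpha h\|_{L^1}.$$
By \eqref{US}, $\|g_t\|_k$ is equivalent to $\E_k[f(t)]$, uniformly in $t$. Truncation and mollification show that $C_c^\infty$ is dense for this norm.

We use the same notation for a function $m$ of $q$ alone, with the norm of $L^1(\R^n)$. In that case we allow the $\Omega^\alpha m$ to be finite measures, normed by their total variation. This makes $\|m\|_k$ lower semicontinuous under convergence in $L^1$.

Let $\kappa_L=n$, and $\kappa_\Omega=0$ for the other fields. Let $M_\Omega$ be the constant Jacobian matrix of the affine map $q\mapsto\Omega q$. Then
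\begin{equation}\label{ids}
\Omega\rho(h)=\rho(\Omega h)+\kappa_\Omega\rho(h),\qquad \Omega(K*m)=K*\Omega m+M_\Omega(K*m).
\end{equation}
The first identity is an integration by parts in $p$. The second holds because $K$ is equivariant under rotations and homogeneous of degree $1-n$. Both extend to $Z\in\lambda$ by linearity. In particular, $\|\rho(h)\|_k\lesssim\|h\|_k$.

\subsection{Two inequalities}

The first inequality will give decay in space.

\begin{lemma}\label{lemKS}
For functions $m(q)$ and $h(q,p)$, we have almost everywhere
$$\langle q\rangle^{|\alpha|}|\partial_q^\alpha m|\lesssim\sum_{|\beta|\leq|\alpha|}|\Omega^\beta m|,\qquad \langle q\rangle^n\rho(|h|)\lesssim\|h\|_n.$$
\end{lemma}

\begin{proof}
On functions of $q$, we have $\partial_{q^j}=\langle q\rangle^{-2}(\partial_{q^j}+q^jL+\sum_iq^iR_{ij})$. The derivatives of order $k$ of these coefficients are $O(\langle q\rangle^{-1-k})$. Iterating gives the first bound.

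For the second, we may take $h\in C_c^\infty$. Let $m_k=\sum_{|\alpha|\leq k}\rho(|\Omega^\alpha h|)$. The first bound, \eqref{ids} and $|\Omega|h||\leq|\Omega h|$ give $\langle q\rangle|\nabla m_k|\lesssim m_{k+1}$. On the cube with centre $q$ and side $\ell=\langle q\rangle/\sqrt n$, the weight is comparable to $\ell$. So, on each segment $I$ of length $\ell$ in this cube,
$$\sup_Im_k\leq\ell^{-1}\int_Im_k+\int_I|\nabla m_k|\lesssim\ell^{-1}\int_Im_{k+1}.$$
Applying this once in each coordinate direction gives $m_0(q)\lesssim\ell^{-n}\|m_n\|_{L^1}$.
\end{proof}

The second inequality controls the nonlinearity. It rests on the fact that each component of $K$ is integrable on the hyperplanes normal to it.

\begin{lemma}\label{lemK}
If $j,l\geq0$ and $j+l\geq n-1$, then
\begin{equation}\label{bil}
\|(K*m)h\|_{L^1}\lesssim\|m\|_j\|h\|_l.
\end{equation}
Consequently, for $0\leq k\leq N-1$,
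\begin{equation}\label{mult}
\|K*m\|_{L^\infty}\lesssim\|m\|_{n-1},\qquad \|(K*m)h\|_k\lesssim\|m\|_{N-1}\|h\|_k.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $j+l=n-1$ and, by mollification and Fatou's lemma, that $m$ and $h$ are smooth. Fix a component $K^i$. Split the indices other than $i$ into a set $I$ of size $j$ and a set $J$ of size $l$. Let $\partial_I$ differentiate once in each spatial variable indexed by $I$, and likewise for $J$. By the fundamental theorem of calculus,
$$|m(y)|\leq\int|\partial_Im|\,dy^I=:a(y^i,y^J),\qquad \rho(|h|)(q)\leq\iint|\partial_Jh|\,dq^Jdp=:b(q^i,q^I).$$
Hence
$$\|(K^i*m)h\|_{L^1}\leq\iint|K^i(q-y)|\,a(y^i,y^J)\,b(q^i,q^I)\,dq\,dy.$$
Only the kernel depends on $(y^I,q^J)$. For $q^i\neq y^i$, its integral in these $n-1$ variables is a constant multiple of
$$\int_{\R^{n-1}}\frac{|q^i-y^i|\,dz}{(|q^i-y^i|^2+|z|^2)^{n/2}}=\int_{\R^{n-1}}\frac{dz}{\langle z\rangle^n}<\infty.$$
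What remains is $\|a\|_{L^1}\|b\|_{L^1}\leq\|m\|_j\|h\|_l$. This proves \eqref{bil}.

The case $l=0$ is the first bound in \eqref{mult}. For the second, the Leibniz rule and \eqref{ids} produce terms $(K*\Omega^\beta m)\Omega^\gamma h$ with $|\beta|+|\gamma|\leq k$. Apply \eqref{bil} with $j=N-1-|\beta|$ and $l=k-|\gamma|$, so that $j+l\geq N-1$.
\end{proof}

\subsection{Reduction to a linear equation}

We now treat the density in \eqref{T} as given.

\begin{definition}
Let $0<\delta\leq1$. A function $\sigma\in C([0,\infty);L^1(\R^n))$ is \emph{$\delta$-admissible} if $\|\sigma_t\|_N\leq\delta e^{t/2}$ for all $t\geq0$.
\end{definition}

Let $\sigma$ be $\delta$-admissible and $E=K*\sigma$. By \eqref{mult},
\begin{equation}\label{Ebound}
\|\partial_q^\alpha E_t\|_{L^\infty}\lesssim\delta e^{t/2}\qquad\text{for }|\alpha|\leq N-n+1.
\end{equation}
Since $E$ is continuous in $t$ with values in $L^1_{\rm loc}$, the Arzel\`a--Ascoli theorem shows that the derivatives with $|\alpha|\leq N-n$ are continuous in $(t,q)$. As $E$ is a gradient, the characteristics of $\T$ define a global symplectic flow $\Phi_t=(Q_t,P_t)$ of class $C^{N-n}$, with $\Phi_0=\mathrm{id}$. Integrating their equations twice gives
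\begin{equation}\label{Q}
Q_t=q+\tau_tp-\mu\int_0^t(\tau_t-\tau_s)e^{-(n-2)s}E_s(Q_s)\,ds,\qquad \tau_t:=\frac{1-e^{-2t}}2.
\end{equation}
Note that $0\leq\tau_t-\tau_s\leq e^{-2s}$.

Each $Z\in\lambda$ commutes with $\partial_t+e^{-2t}p\cdot\nabla_q$, and $[Z,E\cdot\nabla_p]=(ZE-M_ZE)\cdot\nabla_p$. So \eqref{ids} gives
\begin{equation}\label{comm}
[\T,Z]=\mu e^{-(n-2)t}F_Z\cdot\nabla_p,\qquad F_Z:=K*Z\sigma.
\end{equation}
The field $F_Z$ is continuous, and bounded at each time. If $\T h=0$ and $h$ is in $W^{1,1}$ at some time, then $\T(Zh)=[\T,Z]h$ holds along almost every characteristic. Indeed, this is the variational equation of the $C^1$ flow.

Let $g[\sigma]_t:=g_0\circ\Phi_t^{-1}$ be the solution of $\T g=0$ with the given data.

\begin{proposition}\label{propfix}
Suppose that there are $\delta_0,C_1>0$, depending only on $n$ and $N$, with the following property. For every $\delta_0$-admissible $\sigma$, the function $g=g[\sigma]$ has $\|g_t\|_N$ locally bounded and satisfies
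\begin{align}
\|\rho(g_t)\|_N&\leq C_1\e e^{t/2},\tag{A}\label{A}\\
\|(K*m)\cdot\nabla_pg_t\|_{L^1}&\leq C_1\e\|m\|_{L^1}&&\text{for }m\in L^1(\R^n),\tag{B}\label{B}\\
\langle q\rangle^n|\Omega^\alpha\rho(g_t)|&\leq C_1\e&&\text{for }|\alpha|\leq N-n.\tag{C}\label{C}
\end{align}
Then, for small $\e$, the system \eqref{VP} has a unique global solution. Its rescaled density is $C_1\e$-admissible, and \eqref{decay} holds for $|\alpha|\leq N-n$.
\end{proposition}

\begin{proof}
Let $\delta=C_1\e\leq\min(\delta_0,1/2)$. By lower semicontinuity, the $\delta$-admissible functions form a complete metric space for the distance $\sup_te^{-t}\|\sigma_t-\sigma'_t\|_{L^1}$. By \eqref{A}, the map $\sigma\mapsto\rho(g[\sigma])$ preserves this space. Let $g=g[\sigma]$ and $g'=g[\sigma']$, and let $\T'$ be the operator associated with $\sigma'$. Then
$$\T'(g-g')=\mu e^{-(n-2)t}\big(K*(\sigma-\sigma')\big)\cdot\nabla_pg.$$
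The flow of $\T'$ preserves volume, so \eqref{B} gives
\begin{equation}\label{diff}
\|\rho(g_t)-\rho(g'_t)\|_{L^1}\leq\|g_t-g_t'\|_{L^1}\leq\delta\int_0^t\|\sigma_s-\sigma'_s\|_{L^1}\,ds.
\end{equation}
Thus the map is a contraction, and its fixed point yields a global solution. The estimate \eqref{diff} also holds when $g'$ is any other solution, since \eqref{B} was applied only to $g$. Gronwall's lemma then gives uniqueness.

By \eqref{ids}, $\rho(Z^\alpha g)$ is a combination of the $\Omega^\beta\sigma$, $|\beta|\leq|\alpha|$, with bounded coefficients. Moreover, $e^t\langle q\rangle$ is comparable to $e^t+|x|$. Hence \eqref{decay} follows from \eqref{C}, \eqref{scale} and the first bound of Lemma \ref{lemKS}. It holds at every point, because these functions belong to $W^{n,1}(\R^n)$ and so are continuous.
\end{proof}

\section{Small data solutions in dimension three and higher}\label{sec3}

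In this section $n\geq3$. The coefficient $e^{-(n-2)t}$ in \eqref{comm} is then integrable, even against $e^{t/2}$.

\begin{proposition}\label{prop3}
Let $\sigma$ be $\delta$-admissible with $\delta$ small, and let $\T h=0$. Then, for $0\leq s\leq t$ and $|\alpha|\leq k\leq N$,
$$\|(Z^\alpha h)_t\|_{L^1}\leq\|(Z^\alpha h)_s\|_{L^1}+C\delta\|h_s\|_k.$$
\end{proposition}

\begin{proof}
We use induction on $k$. The flow preserves volume, which settles $\alpha=0$. Assume the statement for some $k\leq N-1$. Then $\|w_t\|_k\lesssim\|w_s\|_k$ whenever $\T w=0$. By Duhamel's formula, for general $w$,
\begin{equation}\label{duh}
\|w_t\|_k\lesssim\|w_s\|_k+\int_s^t\|(\T w)_r\|_k\,dr.
\end{equation}
By \eqref{comm} and \eqref{US}, the vector $u=(Zh)_{Z\in\lambda}$ solves a closed system $\T u=Gu$. The entries of $G$ are $e^{-(n-2)t}$ times bounded multiples of components of the $F_Z$. So \eqref{mult} gives
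$$\|G_tw\|_k\lesssim\delta e^{-t/2}\|w\|_k.$$
Along each characteristic, the system is a linear ODE. Hence $u$ is the sum of its Picard series $\sum_{j\geq0}u^j$, where
$$\T u^0=0,\quad u^0_s=u_s,\qquad \T u^{j+1}=Gu^j,\quad u_s^{j+1}=0.$$
By \eqref{duh}, $\sup_{t\geq s}\|u_t^j\|_k\lesssim(C\delta)^j\|h_s\|_{k+1}$. Therefore $\|u_t-u^0_t\|_k\lesssim\delta\|h_s\|_{k+1}$. Applying the induction hypothesis to the components of $u^0$ gives the statement for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{prop3}, $g=g[\sigma]$ satisfies $\|g_t\|_N\lesssim\e$. This gives \eqref{A} by \eqref{ids}, \eqref{B} by \eqref{bil} with $(j,l)=(0,n-1)$, and \eqref{C} by \eqref{ids} and Lemma \ref{lemKS}. Proposition \ref{propfix} provides the solution and (ii). Finally, Proposition \ref{prop3} with $\delta=C_1\e$ gives $\E_N[f(t)]\leq\e+C\e^2\leq2\e$.
\end{proof}

\section{The two-dimensional case}\label{sec4}

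In this section $n=2$ and $N\geq3$. The coefficient in \eqref{comm} no longer decays, but the kernel in \eqref{Q} still does. We therefore work with $Q_t$.

\subsection{An algebra of coefficients}

By \eqref{mult}, the force field has $N-1$ bounded derivatives. The next one is only locally integrable. We measure it by
$$[a]:=\sup_B\operatorname*{ess\,sup}_p\|a(\cdot,p)\|_{L^{3/2}(B)},$$
where $B$ runs over the unit squares of the lattice $\mathbb Z^2$. Set
$$\|a\|_{\A_k}:=\sum_{|\alpha|<k}\|\Omega^\alpha a\|_{L^\infty}+\sum_{|\alpha|=k}[\Omega^\alpha a],\qquad \A:=\A_{N-1}.$$
By duality, these norms satisfy Minkowski's integral inequality and are lower semicontinuous under convergence of distributions. The embedding $W^{2,1}(B)\subset L^\infty(B)$, summed over $B$ and integrated in $p$, gives
\begin{equation}\label{top}
\|ah\|_{L^1}\lesssim[a]\,\|h\|_2.
\end{equation}

\begin{lemma}\label{lemalg}
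We have $\|K*m\|_{\A_k}\lesssim\|m\|_k$ for $0\leq k\leq N$. For $0\leq k\leq N-1$,
$$\|ab\|_{\A_k}\lesssim\|a\|_\A\|b\|_{\A_k},\qquad \|ah\|_k\lesssim\|a\|_\A\|h\|_k.$$
\end{lemma}

\begin{proof}
Since $K\in L^{3/2}+L^\infty$, we have $[K*m]\lesssim\|m\|_0$. By \eqref{mult}, $\|K*m\|_{L^\infty}\lesssim\|m\|_1$. With \eqref{ids}, these give the first claim.

For the products, use the Leibniz rule. The factor coming from $a$ is bounded unless it carries $N-1$ derivatives. In that case $k=N-1\geq2$ and the other factor carries no derivative. Then $b$ is bounded, and \eqref{top} applies to $h$.
\end{proof}

Thus $\A$ is a Banach algebra. For a vector field $W$, we write $W=\O(c)$ if its coefficients in the basis $\partial_{q^i},\partial_{p^i}$ have norm $\lesssim c$ in $\A$. By Lemma \ref{lemalg},
\begin{equation}\label{O}
W=\O(c)\quad\Longrightarrow\quad\|Wh\|_k\lesssim c\|h\|_{k+1}\quad\text{for }0\leq k\leq N-1.
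\end{equation}

\subsection{The spatial density}

We first bound the image of a density under a map that is close to a linear shear.

\begin{lemma}\label{lemcomp}
There is $\eta>0$ with the following property. Let $Q=q+\tau p+\xi(q,p)$, with $0\leq\tau\leq1$ and $\|\xi\|_{\A_N}\leq\eta$, and let $\Psi(q,p)=(Q,p)$. Then
\begin{equation}\label{comp}
\|a\circ\Psi\|_{\A_k}\lesssim\|a\|_{\A_k}\qquad\text{for }0\leq k\leq N.
\end{equation}
Moreover, the push-forward $\pi w$ of $w\,dq\,dp$ by $Q$ satisfies
\begin{equation}\label{push}
\|\pi w\|_{N-1}\lesssim\|w\|_{N-1},\qquad \langle q\rangle^2|\Omega^\alpha\pi w|\lesssim\|w\|_N\quad\text{for }|\alpha|\leq N-2.
\end{equation}
\end{lemma}

\begin{proof}
For small $\eta$, the maps $q\mapsto Q(q,p)$ are uniformly bi-Lipschitz $C^1$ diffeomorphisms. This gives \eqref{comp} for $k=0$. By the chain rule,
\begin{equation}\label{chain}
\Omega(a\circ\Psi)=(\Omega a)\circ\Psi+b_\Omega\cdot(\nabla_qa)\circ\Psi.
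\end{equation}
Here $b_\Omega=\Omega\xi-M_\Omega\xi$, plus the constant vector $\tau e_i$ when $\Omega=\partial_{p^i}$. As $\|b_\Omega\|_\A\lesssim1$, \eqref{comp} follows from Lemma \ref{lemalg} by induction on $k$.

By a Neumann series, $(I+\nabla_q\xi)^{-1}$ and its determinant $J$ are bounded in $\A$. Taking $a=w\circ\Psi^{-1}$ in \eqref{chain} gives
$$\Omega(w\circ\Psi^{-1})=(\widetilde\Omega w)\circ\Psi^{-1},\qquad \widetilde\Omega:=\Omega-b_\Omega\cdot(I+\nabla_q\xi)^{-1}\nabla_q=\Omega+\O(1).$$
So \eqref{O} gives $\|w\circ\Psi^{-1}\|_k\lesssim\|w\|_k$ for $k\leq N$. Changing variables in $q$ for fixed $p$, we find
$$\pi w=\rho\big((Jw)\circ\Psi^{-1}\big).$$
The first bound in \eqref{push} follows, since $\|Jw\|_{N-1}\lesssim\|w\|_{N-1}$.

Let $|\alpha|\leq N-2$. In $\widetilde\Omega^\alpha(Jw)$, the coefficients are differentiated at most $N-2$ times, so they remain bounded. By \eqref{ids} and Lemma \ref{lemKS},
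\begin{align*}
\langle q\rangle^2|\Omega^\alpha\pi w|&\lesssim\sum_{|\beta|\leq N-2}\langle q\rangle^2\rho\big(|(\Omega^\beta w)\circ\Psi^{-1}|\big)\\
&\lesssim\sum_{|\beta|\leq N-2}\|(\Omega^\beta w)\circ\Psi^{-1}\|_2\lesssim\|w\|_N.\qedhere
\end{align*}
\end{proof}

From now on, $\sigma$ is $\delta$-admissible with $\delta$ small.

\begin{lemma}\label{lemQ}
We have $Q_t=q+\tau_tp+\xi_t$ with $\|\xi_t\|_{\A_N}\leq\eta$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Regard \eqref{Q} as a fixed point equation for $\xi$. Suppose that $\|\xi_s\|_{\A_N}\leq\eta$ for all $s$. By \eqref{comp} and Lemma \ref{lemalg}, the integral in \eqref{Q} then has $\A_N$ norm at most
$$C\int_0^\infty e^{-2s}\|\sigma_s\|_N\,ds\leq C\delta\leq\eta.$$
So all Picard iterates starting from $\xi=0$ satisfy the bound. They converge uniformly by \eqref{Ebound}, and the bound passes to the limit.
\end{proof}

Lemma \ref{lemcomp} therefore applies to $Q_t$. Let $\pi_t$ be the corresponding push-forward. Since $\Phi_t$ preserves volume,
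\begin{equation}\label{rhopi}
\rho(h)=\pi_t(h\circ\Phi_t)\qquad\text{for }h\in L^1.
\end{equation}

\subsection{The vector fields along the flow}

For a vector field $W$ at time $t$, define its pull-back $\widehat W$ by $(Wh)\circ\Phi_t=\widehat W(h\circ\Phi_t)$. Let $D_i$ be the pull-back of $\partial_{p^i}$. The derivative $\partial_{p^i}h$ is the Poisson bracket of $q^i$ with $h$, and $\Phi_t$ is symplectic. So, by Lemma \ref{lemQ},
\begin{equation}\label{D}
D_i=\nabla_qQ_t^i\cdot\nabla_p-\nabla_pQ_t^i\cdot\nabla_q=\O(1).
\end{equation}
The commutation formula \eqref{comm} becomes
\begin{equation}\label{Zhat}
\partial_t\widehat Z=\mu F_Z(t,Q_t)\cdot D.
\end{equation}
By \eqref{comp} and Lemma \ref{lemalg},
$$\|F_Z(t,Q_t)\|_\A\lesssim\|Z\sigma_t\|_{N-1}\lesssim\delta e^{t/2}.$$
For the stable fields we gain a factor $e^{-2t}$, because $S_i\sigma=e^{-2t}U_i\sigma$. Writing $Z_0$ for $Z$ at $t=0$, we conclude that
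\begin{equation}\label{Zest}
\widehat Z=Z_0+\O(\delta e^{t/2}),\qquad \partial_t\widehat S_i=\O(\delta e^{-3t/2}).
\end{equation}

\subsection{Proof of Theorem \ref{thm2}}

\textbf{Existence and decay.} We check the hypotheses of Proposition \ref{propfix} for $g=g[\sigma]$. Since $(Z^\alpha g)\circ\Phi_t=\widehat Z^\alpha g_0$, the bounds \eqref{O} and \eqref{Zest} show that $\|g_t\|_N$ is locally bounded. By \eqref{rhopi} and \eqref{ids},
$$\rho(g_t)=\pi_tg_0,\qquad Z\rho(g_t)=\pi_t(\widehat Zg_0+\kappa_Zg_0).$$
The first identity and \eqref{push} give \eqref{C}. Both identities, with \eqref{push}, \eqref{O} and \eqref{Zest}, give
$$\|\rho(g_t)\|_N\lesssim\|g_0\|_{N-1}+\sum_{Z\in\lambda}\|\widehat Zg_0\|_{N-1}\lesssim\e e^{t/2},$$
which is \eqref{A}. Finally, \eqref{top}, \eqref{comp} and \eqref{D} give
$$\|(K*m)\cdot\nabla_pg_t\|_{L^1}=\|(K*m)(Q_t)\cdot Dg_0\|_{L^1}\lesssim[K*m]\,\|g_0\|_3\lesssim\e\|m\|_{L^1},$$
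which is \eqref{B}. We obtain the solution and (ii). Its density is $\delta$-admissible with $\delta=C_1\e$.

\textbf{The modified energy.} Let $Y$ be given by \eqref{defY}. By \eqref{scale} and \eqref{ids}, we have $e^t\nabla_x(Z\phi+c_Z\phi)=ZE-M_ZE=F_Z$. So $\widehat\varphi:=\varphi\circ\Phi_t$ satisfies
$$\partial_t\widehat\varphi=-\frac\mu2F_Z(t,Q_t),\qquad \|\widehat\varphi\|_\A\lesssim\delta e^{t/2}.$$
We differentiate $\widehat Y=\widehat Z-\widehat\varphi\cdot\widehat S$ in time. By \eqref{US}, $2D+\widehat S=e^{-2t}\widehat U$. Hence \eqref{Zhat} and \eqref{Zest} give
$$\partial_t\widehat Y=\frac\mu2e^{-2t}F_Z(t,Q_t)\cdot\widehat U-\widehat\varphi\cdot\partial_t\widehat S=\O(\delta e^{-t}).$$
Thus $\widehat Y=Z_0+\O(\delta)$ uniformly in $t$. By \eqref{Zest}, the same holds for $Y=S_i$. For $|\alpha|\leq N$, we expand the composition $\widehat Y^\alpha$ and apply \eqref{O} to each factor:
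$$\|Y^\alpha f(t)\|_{L^1}=\|\widehat Y^\alpha g_0\|_{L^1}\leq\|Z_0^\alpha g_0\|_{L^1}+C\delta\e.$$
Summing over $\alpha$ gives $\E^m_N[f(t)]\leq\e+C\e^2\leq2\e$. \qed

\section{The trapped set}\label{sec5}

In this section $n\geq2$, and $f$ is a solution given by Theorem \ref{thm1} or Theorem \ref{thm2}. We only use \eqref{Ebound} with $\delta=C_1\e$.

\begin{proof}[Proof of Theorem \ref{thm3}]
\textbf{Characterization.} By \eqref{scale} and \eqref{Ebound}, $|\nabla_x\phi|\lesssim\e e^{-t/2}$. So the integral in
$$\Theta(x,v):=x+v-\mu\int_0^\infty e^{-s}\nabla_x\phi(s,X(s))\,ds$$
is bounded by $C\e$. Integrating $\frac d{dt}(X\pm V)=\pm(X\pm V)\mp\mu\nabla_x\phi$ gives
$$X+V=e^t\Theta+O(\e e^{-t/2}),\qquad X-V=e^{-t}(x-v)+O(\e e^{-t/2}).$$
The characteristic converges to the origin if $\Theta=0$, and escapes to infinity otherwise. Hence $\Gamma_+=W^s(0,0)=\{\Theta=0\}$.

\textbf{Manifold structure.} In the variables $(q,p)=(x,v-x)$,
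$$\Theta=2q+p-\mu\int_0^\infty e^{-ns}E_s(Q_s)\,ds.$$
Let $1\leq k\leq N-n$ and $d_k(t)=\sup_{s\leq t}\|\nabla^k_{q,p}Q_s\|_{L^\infty}$, which is finite by Gronwall's lemma. Suppose that $d_j$ is bounded for $1\leq j<k$. Differentiating \eqref{Q} $k$ times and using \eqref{Ebound} gives $d_k(t)\leq C+C\e\,d_k(t)$. By induction, all the $d_k$ are bounded.

We may therefore differentiate under the integral sign: $\Theta$ is of class $C^{N-n}$, and $\nabla_q\Theta=2I+O(\e)$ uniformly. By the contraction principle, for each $p$ the equation $\Theta=0$ has exactly one solution $q$. By the implicit function theorem, this solution is a $C^{N-n}$ function of $p$. So $\Gamma_+$ is a $C^{N-n}$ graph over $\R^n_p$.
\end{proof}

\end{document}
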